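\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\d{\,\mathrm d}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\begin{document}
\title{Boyd's conjecture for conductors $42$ and $120$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1998, Boyd conjectured that the Mahler measure of $x+1/x+y+1/y+k$ is a rational multiple of an $L$-value of an elliptic curve for every positive integer $k\neq4$. We prove the conjecture, with the predicted rational factors, for $k=6$, the smallest open case, and for $k=32$. The conductors are $120$ and $42$. The proofs do not require a parametrization of the elliptic curve by modular units. Instead, we compute the regulator of two eta quotients on a covering of higher genus and transfer it to the elliptic curve. Along the way we find an integral formula for the Mahler measure, valid for all real $k$ between $4$ and $8$.
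\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The (logarithmic) \emph{Mahler measure} of a nonzero Laurent polynomial $P(x,y)$ is the mean value of $\log|P|$ over the torus $|x|=|y|=1$. We write $m(k)$ for the Mahler measure of
$$x+\frac1x+y+\frac1y+k.$$
For $k\geq4$ it is given by the hypergeometric series
\begin{equation}
m(k)=\log k-\sum_{n=1}^\infty\binom{2n}{n}^2\frac{k^{-2n}}{2n}.
\label{series}
\end{equation}
For a positive integer $k\neq4$, the zero locus of the polynomial is birational to the elliptic curve
$$E_k:y^2=x^3+(k^2-8)x^2+16x.$$
Following work of Deninger \cite{De97}, Boyd \cite{Bo98} conjectured that
\begin{equation}
m(k)=r_k\,L'(E_k,0)\quad\text{with }r_k\in\mathbb Q,
\label{boyd}
\end{equation}
and found the numbers $r_k$ numerically. By the functional equation, $L'(E_k,0)=\pm NL(E_k,2)/(4\pi^2)$, where $N$ is the conductor and the sign is the root number. Rodriguez Villegas \cite{RV99} explained \eqref{boyd} in terms of the Bloch--Beilinson conjectures.

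To our knowledge, \eqref{boyd} has so far been proved for seven positive integers $k$. Rogers and Zudilin \cite{RZ12,RZ14} treated the conductors $24$ and $15$, which together with identities of Lal\'in and Rogers \cite{La10,LR07} covers $k=1,2,5,8,16$. Brunault \cite{Br16a} proved the cases $k=3$ and $k=12$; for $k=3$ see also Lal\'in, Samart and Zudilin \cite{LSZ16}. Recent accounts of the problem can be found in \cite{ABLR26,Ro26}.

The known cases can be derived from regulator formulas \cite{Br16a,Zu14} applied to elliptic curves parametrized by modular units, that is, by modular functions with no zeros or poles outside the cusps. However, only finitely many elliptic curves over $\mathbb Q$ have such a parametrization \cite{Br16b}. Zudilin \cite{Zu14} proposed to look instead for other algebraic relations between modular units, and to connect them with the desired Mahler measures afterwards. This was done with auxiliary curves of genus $1$ in \cite{LSZ16,MS20}. In this paper we do it with coverings of higher genus.

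We put $q=e^{2\pi i\tau}$ for $\Im\tau>0$, and
$$\eta_d=\eta(d\tau)=q^{d/24}\prod_{n=1}^\infty(1-q^{dn}).$$
The Atkin--Lehner involutions of $X_0(N)$ are denoted by $w_d$. To a cusp form $f$ of weight $2$ we attach the differential $\omega_f=f\,\mathrm dq/q$.

Our principal results are two new cases of \eqref{boyd}.

\begin{theorem}
\label{th32}
For the elliptic curve $E_{32}$, of conductor $42$, we have
$$m(32)=\frac{63}{2\pi^2}L(E_{32},2)=3L'(E_{32},0).$$
\end{theorem}

\begin{theorem}
\label{th6}
For the elliptic curve $E_6$, of conductor $120$, we have
$$m(6)=\frac{15}{\pi^2}L(E_6,2)=\frac12L'(E_6,0).$$
\end{theorem}

Conjecture \eqref{boyd} remains open in general, and its smallest unproved case is now $k=7$. By \eqref{series}, the two theorems also give hypergeometric evaluations of the $L$-values.

The proof of Theorem \ref{th6} first expresses $L(E_6,2)$ as an integral on a curve of genus $2$. This integral is the case $t=\frac12$ of the following formula.

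\begin{theorem}
\label{thint}
Let $0<t<1$ and $F_t(x)=\bigl(t^2-(1-t)x^2\bigr)/x^3$. Then the quantity
\begin{equation}
J(t)=\int_0^t\frac{\arcosh F_t(x)}{\sqrt{1-x^2}}\d x-\int_1^\infty\frac{\arcsin F_t(x)}{\sqrt{x^2-1}}\d x
\label{J}
\end{equation}
is equal to $\frac\pi2\,m(4+4t)$.
\end{theorem}

We will use Newman's criterion \cite{Ne59}: the product $\prod_{d\mid N}\eta_d^{r_d}$ is a modular unit on $X_0(N)$ if $\sum r_d=0$, both $\sum dr_d$ and $\sum(N/d)r_d$ are divisible by $24$, and $\prod d^{r_d}$ is a rational square. We also recall from \cite{AL70} that a newform $f=\sum a_nq^n$ of weight $2$ on $\Gamma_0(N)$ satisfies $w_p^*\omega_f=-a_p\omega_f$ if $p\,\|\,N$, and $a_p=0$ if $p^2\mid N$.

\section{Modular units and their regulators}
For nonzero meromorphic functions $u,v$ and a holomorphic differential $\omega$ on a compact Riemann surface $X$, define
$$\rho(u,v)=\log|u|\d\arg v-\log|v|\d\arg u,\qquad
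\langle u,v\rangle_\omega=\int_X\rho(u,v)\wedge\omega.$$
The pairing turns products into sums in each argument, and pulling back along a finite map multiplies it by the degree. We have $\rho(u,1-u)=\mathrm dD(u)$, where
$$D(x)=\Im\operatorname{Li}_2(x)+\log|x|\arg(1-x)$$
is the Bloch--Wigner dilogarithm. Stokes' theorem, applied to $D(u)\,\omega$ and to $\log|u|\log|v|\,\omega$, therefore gives
\begin{equation}
\langle u,1-u\rangle_\omega=0,\qquad
\langle u,v\rangle_\omega=i\int_X\log|u|\;\overline{\mathrm d\log v}\wedge\omega.
\label{stokes}
\end{equation}

The next lemma is an explicit special case of Beilinson's theorem \cite{Be85}. Mellit \cite{Me19} used a formula of this kind for conductor $14$. We include the proof because we need the exact constant.

\begin{lemma}
\label{RS}
Let $f=\sum a_nq^n$ be a newform of weight $2$ on $\Gamma_0(N)$, and let $u,v$ be modular units on $X_0(N)$, where $\mathrm d\log v=\sum_{n\geq0}b_nq^n\,\mathrm dq/q$ with real $b_n$. Let $G$ be a group of automorphisms of $X_0(N)$ coming from the normalizer of $\Gamma_0(N)$. Assume the following.
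\begin{enumerate}
\item The map $g\mapsto g\infty$ is a bijection from $G$ to the set of zeros and poles of $u$.
\item Each $g\in G$ multiplies $\log|u|$, $\mathrm d\log v$ and $\omega_f$ by three signs whose product is $1$.
\item We have $\sum_{n\geq1}b_nn^{-s}=b_1\zeta(s)\zeta(s-1)\prod_{p\mid N}C_p(p^{-s})$ for polynomials $C_p$ with constant term $1$, and $C_p(X)=1+\varepsilon_ppX$ with $\varepsilon_p=\pm1$ when $p\,\|\,N$.
\end{enumerate}
Then
$$\langle u,v\rangle_{\omega_f}=\frac{6b_1|G|\ord_\infty(u)}{\pi}\,L(f,1)L(f,2)\prod_{p\,\|\,N}\frac{p}{p-\varepsilon_pa_p}\prod_{p^2\mid N}\frac{p^2}{p^2-1}.$$
\end{lemma}

\begin{proof}
Write $\tau=x+iy$. The Eisenstein series
$$\mathcal E(\tau,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}(\Im\gamma\tau)^s$$
has a simple pole at $s=1$ with constant residue. Let $\chi(g)$ be the sign by which $g$ acts on $\log|u|$. The divisor of $u$ has degree $0$, so $\sum_g\chi(g)=0$, and
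$$\Phi(\tau,s)=\sum_{g\in G}\chi(g)\,\mathcal E(g^{-1}\tau,s)$$
is regular at $s=1$. The function $\Phi(\tau,1)$ is harmonic. It satisfies $\Phi(g\tau,1)=\chi(g)y+O(1)$ as $y\to\infty$, and it is bounded near the cusps outside $G\infty$. Hence $\log|u|+2\pi\ord_\infty(u)\Phi(\tau,1)$ is bounded and harmonic, and so it is constant.

A constant does not contribute to the integral in \eqref{stokes}, because $\overline{\mathrm d\log v}\wedge\omega=2\,\mathrm d(\log|v|\,\omega)$. Put $h=\sum b_nq^n$ and $Z(s)=\sum a_nb_nn^{-s}$. Using assumption (2) and unfolding the Eisenstein series, we obtain by analytic continuation
\begin{align*}
\langle u,v\rangle_{\omega_f}
&=-8\pi^2\int_{X_0(N)}\log|u|\,\overline hf\d x\d y\\
&=16\pi^3|G|\ord_\infty(u)\int_{X_0(N)}\mathcal E(\tau,s)\,\overline hf\d x\d y\,\bigg|_{s=1}\\
&=16\pi^3|G|\ord_\infty(u)\,\frac{\Gamma(s+1)Z(s+1)}{(4\pi)^{s+1}}\bigg|_{s=1}
=\pi|G|\ord_\infty(u)Z(2).
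\end{align*}
The Euler factor of $Z(s)/b_1$ at $p$ is that of $L(f,s)L(f,s-1)$, multiplied by $1-p^{2-2s}$ if $p\nmid N$ and by $C_p(a_pp^{-s})$ if $p\mid N$. Thus
$$Z(s)=b_1\frac{L(f,s)L(f,s-1)}{\zeta(2s-2)}\prod_{p\mid N}\frac{C_p(a_pp^{-s})}{1-p^{2-2s}},$$
and the lemma follows on taking $s=2$.
\end{proof}

On an elliptic curve $\mathbb C^\times/\lambda^{\mathbb Z}$, with coordinate $x$ and differential $\omega_0=\mathrm dx/(2\pi ix)$, the pairing is computed by the elliptic dilogarithm
$$D_\lambda(x)=\sum_{n\in\mathbb Z}D(x\lambda^n),$$
which is an odd function on the curve. Bloch's formula (\cite{Bl00}, see also \cite[Proposition 6]{Br13}) states that
\begin{equation}
\Re\langle\alpha,\beta\rangle_{\omega_0}=\sum_{a,b}\ord_a(\alpha)\ord_b(\beta)\,D_\lambda(a/b).
\label{bloch}
\end{equation}
The link with Mahler measures is a formula going back to \cite{RV99}, which we quote from Guillera and Rogers \cite[\S\,3]{GR15}. With $\varphi(\lambda)=\sum_{n\in\mathbb Z}\lambda^{n^2}$, it reads
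\begin{equation}
m\biggl(4\frac{\varphi(\lambda)^2}{\varphi(-\lambda)^2}\biggr)=\frac4\pi D_\lambda(i)\quad\text{for real $\lambda$ with }0<|\lambda|<1.
\label{GR}
\end{equation}

The argument of $m$ can be read off from an equation of the curve. Let $X$ be the even function of degree $2$ with a pole at the origin, $X(-1)=0$ and $X(i)=1$. Let $X_1,X_2$ be its values at the points $\pm\sqrt\lambda$. The classical formulas for the values of $\wp$ at the half-periods give $\{X_1,X_2\}=\{-r,-1/r\}$, where $r=\varphi(\sqrt\lambda)^2/\varphi(-\sqrt\lambda)^2$. By Landen's transformation,
\begin{equation}
2-X_1-X_2=4\frac{\varphi(\lambda)^4}{\varphi(-\lambda)^4}.
\label{landen}
\end{equation}

\section{The \textit{L}--value at 2 for conductor 42}
There is a single newform of weight $2$ on $\Gamma_0(42)$, namely \cite{Cr97}
$$f=q+q^2-q^3+q^4-2q^5-q^6-q^7+\dotsb,$$
so that $L(E_{32},s)=L(f,s)$. The Atkin--Lehner group $G$ has order $8$ and permutes the cusps of $X_0(42)$ simply transitively. In this section we use the modular units
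\begin{align*}
u&=\biggl(\frac{\eta_2\eta_3\eta_{14}\eta_{21}}{\eta_1\eta_6\eta_7\eta_{42}}\biggr)^3=q^{-2}+3q^{-1}+6+10q+\dotsb,\\
v&=\frac13\,\frac{\eta_1\eta_2\eta_7\eta_{14}}{\eta_3\eta_6\eta_{21}\eta_{42}}=\frac13\bigl(q^{-2}-q^{-1}-2+2q+\dotsb\bigr).
\end{align*}

\begin{lemma}
\label{eq42}
The involutions $w_2$, $w_3$ and $w_7$ send $(u,v)$ to $(1/u,v)$, $(1/u,1/v)$ and $(u,v)$, respectively. There is a Hauptmodul $z=q^{-1}+2+2q+\dotsb$ of $X_0(42)/G$ such that
\begin{equation}
u+\frac1u=z(z-1),\qquad v+\frac1v=\frac{z(z-5)}3.
\label{uv42}
\end{equation}
\end{lemma}

\begin{proof}
The group $G$ permutes the functions $(\Im d\tau)^{1/4}|\eta_d|$ for $d\mid42$. This gives the transformation laws up to constant factors of absolute value $1$, and we have to show that these factors equal $1$.

The involutions $w_{42}$ and $w_{21}=\mat{21}{-11}{42}{-21}$ preserve the lines $\Re\tau=0$ and $\Re\tau=\frac12$, respectively. On each line $u$ and $v$ are real and of constant sign, so the factors for these two involutions are $1$. Next, $w_6=\mat{6}{-1}{42}{-6}$ multiplies $u$ by a constant and has a fixed point in the upper half-plane, so it fixes $u$. In the same way $w_{14}=\mat{14}{-5}{42}{-14}$ fixes $v$. Since $G$ is generated by $w_{42}$, $w_{21}$ and either of $w_6$, $w_{14}$, the first statement follows.

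Thus $U=u+1/u$ and $V=v+1/v$ are functions on $X_0(42)/G$ with poles only at the cusp, where $q$ is a local parameter. The function $z=(U-3V)/4$ has the stated expansion, so it is a Hauptmodul. Then $U$ and $V$ are quadratic polynomials in $z$, determined by their expansions up to the constant term.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th32}}]
We compute $\langle u,v\rangle_{\omega_f}$ in two ways.

\medskip
\noindent
(a) \textsl{The regulator as an $L$-value}.
The involutions $w_2,w_3,w_7$ act on $\omega_f$ by $-1,1,1$. By Lemma \ref{eq42}, the first two assumptions of Lemma \ref{RS} hold. The third holds with $b_1=-1$ and $(\varepsilon_2,\varepsilon_3,\varepsilon_7)=(1,-1,1)$. Therefore
\begin{equation}
\langle u,v\rangle_{\omega_f}=\frac{96}{\pi}\cdot2\cdot\frac32\cdot\frac78\,L(f,1)L(f,2)=\frac{252}{\pi}L(f,1)L(f,2).
\label{reg42}
\end{equation}

\medskip
\noindent
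(b) \textsl{The elliptic quotient}.
Put $Q=z^2-z+2$ and
$$y=\frac{3(u-1/u)(v-1/v)}{(z-2)(z+1)}=q^{-2}+\dotsb.$$
By \eqref{uv42} we have $(u-1/u)^2=(z-2)(z+1)Q$ and $9(v-1/v)^2=(z-2)(z+1)(z-3)(z-6)$. Hence $(z,y)$ identifies the quotient of $X_0(42)$ by the group $\langle w_3,w_7\rangle$, of order $4$, with the curve
$$E:y^2=(z-3)(z-6)(z^2-z+2).$$
The form $\omega_f$ descends to $E$. Comparing leading coefficients shows that it is the pullback of $\omega=-\mathrm dz/y$.

Take $O=(6,0)$ as the origin. Let $T_0=(3,0)$, let $T_1,T_2$ be the points with $Q=0$, and let $P$ be the image of the cusp $\infty$, so that $\pm P$ are the poles of $z$. The real locus of $E$ is connected. We can thus identify $E$ with $\mathbb C^\times/\lambda^{\mathbb Z}$ for a real $\lambda$, in such a way that $E(\mathbb R)$ is the unit circle and $P$ lies on its upper half. Then $T_0=-1$, $\{T_1,T_2\}=\{\pm\sqrt\lambda\}$, and $\omega=\pm\Omega\omega_0$ for some $\Omega>0$.

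In terms of $X=2(z-3)/(z-6)$, the curve has the equation $Y^2=X(X^2-\frac{31}{16}X+1)$, and duplication is given by
$$X\mapsto\frac{(X^2-1)^2}{4X(X^2-\frac{31}{16}X+1)}.$$
Since $X(P)=2$, we get $X(2P)=1$ and $X(4P)=0$. So $\pm2P$ are the zeros of $z$, and they are the points $\pm i$. As $X$ decreases from $+\infty$ to $0$ along the upper half of the circle, we conclude that $P=e^{\pi i/4}$. Formula \eqref{landen} gives $\varphi(-\lambda)^4=64\varphi(\lambda)^4$, and then \eqref{GR} yields
\begin{equation}
D_{-\lambda}(i)=\frac\pi4\,m(32).
\label{D32}
\end{equation}

On the imaginary axis, $z$ and $y$ are real and finite, and $z\to+\infty$ as $\tau\to i\infty$. Hence $z\geq6$ there. The involution $w_{42}$ changes the sign of $y$, so the axis maps to a path from $P$ to $-P$ inside the arc through $O$. It follows that
\begin{equation}
|L(f,1)|=\Omega/4.
\label{L1}
\end{equation}

\medskip
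\noindent
(c) \textsl{The regulator as a Mahler measure}.
The units $u$ and $v$ are not functions on $E$. We use the standard way of computing the norm of a symbol in a quadratic extension (compare \cite{RT83}) and define $\alpha,\beta$ by
\begin{equation}
\alpha u+\beta v=1,\qquad\frac\alpha u+\frac\beta v=1.
\label{ab}
\end{equation}
Put $h_\pm=(z-5)Q\pm(z-1)y$. Since $(z-5)^2Q-(z-1)^2(z-3)(z-6)=32$, we have $h_+h_-=32Q$. Solving \eqref{ab} with the help of \eqref{uv42}, we find
$$\beta=\frac{u-1/u}{u/v-v/u}=\frac{6Q}{zh_-}=\frac{3h_+}{16z},\qquad\alpha=-\frac{y}{3Q}\,\beta.$$
These are functions on $E$. By \eqref{stokes} and \eqref{ab}, both $\langle\alpha u,\beta v\rangle_{\omega_f}$ and $\langle\alpha/u,\beta/v\rangle_{\omega_f}$ vanish. Adding the two relations gives
\begin{equation}
\langle u,v\rangle_{\omega_f}=-\langle\alpha,\beta\rangle_{\omega_f}=\mp4\Omega\,\langle\alpha,\beta\rangle_{\omega_0}.
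\label{norm}
\end{equation}
In particular, $\langle\alpha,\beta\rangle_{\omega_0}$ is real by \eqref{reg42}.

The function $h_+$ is regular away from $\pm P$, has a triple pole at $P$ and vanishes at $T_1,T_2$. From $h_+h_-=32Q$ we get $\dv h_+=[T_1]+[T_2]+[-P]-3[P]$. Therefore $\dv\alpha=\mathfrak a+\mathfrak d$ and $\dv\beta=\mathfrak b+\mathfrak d$, where
\begin{gather*}
\mathfrak a=[O]+[T_0]-[2P]-[-2P],\qquad
\mathfrak b=[T_1]+[T_2]-[2P]-[-2P],\\
\mathfrak d=2[-P]-2[P].
\end{gather*}
Negation on $E$ fixes $\mathfrak a$ and $\mathfrak b$ and sends $\mathfrak d$ to $-\mathfrak d$. As $D_\lambda$ is odd, the pairs $(\mathfrak a,\mathfrak b)$ and $(\mathfrak d,\mathfrak d)$ contribute nothing to \eqref{bloch}. The other two pairs give
\begin{align*}
\langle\alpha,\beta\rangle_{\omega_0}
&=4\bigl(D_\lambda(P)+D_\lambda(P+T_0)-D_\lambda(P+T_1)-D_\lambda(P+T_2)\bigr)\\
&=2\sum_{n\in\mathbb Z}\bigl(D(i\lambda^{2n})-D(i\lambda^{2n+1})\bigr)=2D_{-\lambda}(i),
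\end{align*}
where we used $2D(x)+2D(-x)=D(x^2)$ and $D(\overline x)=-D(x)$. By \eqref{D32} and \eqref{norm},
$$|\langle u,v\rangle_{\omega_f}|=2\pi\Omega\,m(32).$$
Since $L(f,2)>0$, comparison with \eqref{reg42} and \eqref{L1} gives $2\pi^2m(32)=63L(f,2)$. The root number is $1$ because $L(f,1)\neq0$, and the theorem follows.
\end{proof}

\section{The \textit{L}--value at 2 for conductor 120 as an elementary integral}
At level $120$ we need automorphisms beyond the Atkin--Lehner involutions. Let $w=w_{120}$, let $S$ be the translation $\tau\mapsto\tau+\frac12$, and let $S'=wSw$, which is the deck transformation of $X_0(120)\to X_0(60)$. The involutions $S,S',w_3,w_5$ of $X_0(120)$ commute. They generate a group $H$ of order $16$, normalized by $w$. Its subgroup $G=\langle S',w_3,w_5\rangle$ permutes simply transitively the eight cusps $1/c$ with $4\mid c\mid120$. Since $S$ fixes $\infty$, these cusps form the orbit $H\infty$. The other eight cusps form the orbit $H0$, and $w$ exchanges the two orbits.

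We build our units from the eta quotients
\begin{align*}
B(\tau)&=\frac{\eta_2^3}{\eta_1^2\eta_4}=\prod_{n\text{ odd}}\frac{1+q^n}{1-q^n},\\
A(\tau)&=\sqrt2\,B\biggl(\frac{-1}{8\tau}\biggr)=\frac{\eta_4^3}{\eta_2\eta_8^2}=q^{-1/4}\bigl(1+q^2-q^4+O(q^8)\bigr).
\end{align*}
Write $A_d=A(d\tau)$ and $B_d=B(d\tau)$, and from now on put
$$\tilde u=\frac{B_1B_{15}}{B_3B_5},\qquad u=\tilde u\circ w=\frac{A_1A_{15}}{A_3A_5},\qquad v=B_1B_3B_5B_{15}.$$
By Newman's criterion $\tilde u$ and $v$ are modular units on $X_0(60)$. So all three functions are modular units on $X_0(120)$.

\begin{lemma}
\label{eq120}
Each of $S',w_3,w_5$ sends $(u,v)$ to $(1/u,v)$, and $S$ sends $(u,v)$ to $(u,1/v)$. There is a Hauptmodul $s=q^{-2}-1-2q^4+\dotsb$ of $X_0(120)/H$, vanishing at the cusp $0$, such that
\begin{equation}
u+\frac1u=s+2,\qquad v+\frac1v=2+\frac{4(s+2)^2}{s^3}.
\label{uv120}
\end{equation}
\end{lemma}

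\begin{remark}
These are modular equations of degrees $1,3,5,15$, of the kind recorded by Ramanujan \cite[Chapter 20]{Be91}. We prove them directly, since we also need the group action.
\end{remark}

\begin{proof}
The product for $B$ shows that $S$ inverts $\tilde u$ and $v$. The involution $S'$ fixes both, as they have level $60$. The involution $w_{15}=\mat{15}{-4}{60}{-15}$ of $X_0(60)$ multiplies each of them by a constant and has a fixed point in the upper half-plane, so it fixes both.

For $w_3=\mat{21}{1}{60}{3}$ we compute the multipliers. Put $T=\mat1101$, $M=\mat1041$ and $\zeta=e^{\pi i/4}$. Then $B\circ T=B$, and $A(\tau-\frac12)=\zeta A(\tau)$ implies $B\circ M=\zeta B$. Multiplying matrices gives
\begin{alignat*}{2}
w_3\tau&=MT^{-1}M^2(3\tau),&\qquad 3w_3\tau&=TM^5(\tau),\\
5w_3\tau&=T^2M^{-1}T(15\tau),&\qquad 15w_3\tau&=T^5M(5\tau).
\end{alignat*}
Thus $w_3$ sends $B_1,B_3,B_5,B_{15}$ to $\zeta^3B_3,\zeta^5B_1,\zeta^{-1}B_{15},\zeta B_5$. It therefore inverts $\tilde u$ and fixes $v$, and so does $w_5=w_3w_{15}$. Conjugating the action on $\tilde u$ by $w$ gives the first statement.

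The function $s=u+1/u-2$ is $H$-invariant. Its expansion follows from $u=q^{-2}+1-q^2-q^4+\dotsb$, and it vanishes on $H0$ because $u(0)=\tilde u(\infty)=1$. Its poles are eight double poles, so it has degree $16=|H|$ and is a Hauptmodul. Now $s\circ w=\tilde u+1/\tilde u-2=4q^2+\dotsb$ is a Hauptmodul with the zero and the pole exchanged, whence $s\circ w=4/s$.

Finally, $(v+1/v)\circ w$ is $H$-invariant and regular outside $H\infty$, so it is a polynomial in $s$. From
$$4\,v\circ w=A_1A_3A_5A_{15}=q^{-6}+q^{-4}-q^{-2}+1+O(q^2)$$
we find that this polynomial is $2+\frac14s(s+2)^2$. Replacing $s$ by $4/s$ completes the proof.
\end{proof}

\begin{lemma}
\label{L120}
We have $L(E_6,1)\neq0$ and, with $J$ as in \eqref{J},
$$L(E_6,2)=\frac{2\pi}{15}\,\bigl|J(\tfrac12)\bigr|.$$
\end{lemma}

\begin{proof}
As before, we compute the regulator of $u$ and $v$ in two ways.

\medskip
\noindent
(a) \textsl{The curve of genus $2$}.
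Put
\begin{equation}
Y=\frac{s^3(u-1/u)(v-1/v)}{4(s+2)}=q^{-5}+\dotsb.
\label{Y}
\end{equation}
By \eqref{uv120} and the identity $s^3+(s+2)^2=(s+1)(s^2+4)$, the pair $(s,Y)$ defines a map of degree $8$ from $X_0(120)$ to
$$C:Y^2=s(s+1)(s+4)(s^2+4).$$
The functions $Z=(s-2)^2/s$ and $W=(s-2)Y/s^2$ define a map of degree $2$ from $C$ to
$$E:W^2=Z(Z+4)(Z+9),$$
which is $2$-isogenous to $E_6$ over $\mathbb Q$. Both maps are defined over $\mathbb Q$, and $E$ has conductor $120$. Hence the pullback of
$$\omega=-\frac{\mathrm dZ}{2W}=-\frac{(s+2)\d s}{2Y}$$
to $X_0(120)$ is a multiple of $\omega_f$, where $f$ is now the newform attached to $E_6$. The leading coefficient shows that it equals $\omega_f$.

On the imaginary axis $s$ is positive and goes from $\infty$ to $0$, and $Y$ is positive. Therefore
$$L(f,1)=\int_0^\infty\frac{(s+2)\d s}{2Y}=\int_0^\infty\frac{\mathrm dZ}{\sqrt{Z(Z+4)(Z+9)}}=:\Omega>0.$$

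\medskip
\noindent
(b) \textsl{The regulator as an $L$-value}.
Each of $S',w_3,w_5$ changes the sign of $Y$, and hence that of $\omega_f$. In particular $a_3=a_5=1$. By Lemma \ref{eq120}, the first two assumptions of Lemma \ref{RS} hold for $G$. Since
$$\mathrm d\log v=2\sum_{d\mid15}\ \sum_{n\text{ odd}}d\,\sigma_1(n)q^{dn}\,\frac{\mathrm dq}q,$$
the third holds with $b_1=2$ and $\varepsilon_3=\varepsilon_5=1$. We obtain
\begin{equation}
\langle u,v\rangle_{\omega_f}=-\frac{192}\pi\cdot\frac32\cdot\frac54\cdot\frac43\,L(f,1)L(f,2)=-\frac{480}\pi\,\Omega\,L(f,2).
\label{reg120}
\end{equation}

\medskip
\noindent
(c) \textsl{The regulator as an integral over a cycle}.
A point of $C$ determines $(u,v)$ up to simultaneous inversion. So $\rho=\rho(u,v)$ descends to a closed form on $C$, which is odd under $Y\mapsto-Y$. It is smooth except at $s=0$ and $s=\infty$. At each of these points one of $u,v$ takes the value $1$, so the coefficients of $\rho$ in a local parameter grow at most logarithmically. Thus $\rho$ has continuous local primitives everywhere, and so does its trace $\xi$ on $E$. In particular, $\xi$ has well-defined periods and Riemann's bilinear relation applies to it.

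Let $\gamma_1$ and $\gamma_2$ be the cycles on $E$ lying over $Z\in[0,\infty]$ and $Z\in[-\infty,-9]$. They form a basis of $H_1(E,\mathbb Z)$, and $\int_{\gamma_1}\omega=\pm\Omega$. Over $\gamma_1$ we have $s\geq0$, so $u$ and $v$ are real by \eqref{uv120}, and $\int_{\gamma_1}\xi=0$. Consequently
\begin{equation}
\langle u,v\rangle_{\omega_f}=8\int_E\xi\wedge\omega=\pm8\Omega\int_{\gamma_2}\xi.
\label{bilinear}
\end{equation}

As $\xi$ is odd, its integral over $\gamma_2$ is, up to sign, twice its integral from $Z=-\infty$ to $Z=-9$ on the sheet $W/i<0$. This path has two lifts to $C$. On the first, $s$ goes from $-\infty$ to $-4$; on the second, from $0$ to $-1$. On both we have $Y/i>0$. Put $s=-4x^2$ and $F=F_{1/2}(x)=(1-2x^2)/(4x^3)$. Then \eqref{uv120} becomes
$$u+\frac1u=2-4x^2,\qquad v+\frac1v=2-4F^2.$$

On the first lift, $x$ goes from $\infty$ to $1$ and $-1<F<0$. By \eqref{Y}, the choice
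$$u=-e^{2\arcosh x},\qquad v=e^{2i\arcsin F}$$
gives $Y/i>0$. After integration by parts, the integral of $\rho$ is
$$-4\int_1^\infty\arcosh x\d(\arcsin F)=4\int_1^\infty\frac{\arcsin F}{\sqrt{x^2-1}}\d x.$$
On the second lift, $x$ goes from $0$ to $\frac12$ and $F\geq1$. Here the choice
$$u=e^{2i\arcsin x},\qquad v=-e^{2\arcosh F}$$
gives $Y/i>0$, and the integral of $\rho$ is
$$-4\int_0^{1/2}\frac{\arcosh F}{\sqrt{1-x^2}}\d x.$$
The two contributions add up to $-4J(\frac12)$. By \eqref{bilinear} we get $|\langle u,v\rangle_{\omega_f}|=64\Omega\,|J(\frac12)|$, and comparison with \eqref{reg120} proves the lemma.
\end{proof}

\section{From elementary integrals to Mahler measures}
It remains to evaluate $J(t)$. We do this by differentiating with respect to the parameter, as Bertin and Zudilin \cite{BZ16,BZ17} did for other families of genus $2$.

\begin{proof}[Proof of Theorem \textup{\ref{thint}}]
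Put $p(x)=(x^2+t)^2-x^2$, which is positive for $0<x\leq t$ and for $x\geq1$. We have
$$x^6\bigl(F_t(x)^2-1\bigr)=(t^2-x^2)p(x),\qquad\frac{\partial F_t}{\partial t}=\frac{x^2+2t}{x^3}.$$
Hence $F_t>1$ on $(0,t)$, $F_t(t)=1$, and $|F_t|<1$ on $[1,\infty)$. So $J(t)$ is well defined, and its first integrand vanishes at the moving endpoint. With $R(x)=(x^2-1)(x^2-t^2)p(x)$, we get
$$J'(t)=\int_0^t\frac{x^2+2t}{\sqrt{R(x)}}\d x-\int_1^\infty\frac{x^2+2t}{\sqrt{R(x)}}\d x.$$
Since $R(t/x)=t^4R(x)/x^8$, the substitution $x\mapsto t/x$ turns the first integral into $\int_1^\infty(2x^2+t)R(x)^{-1/2}\d x$. Now put $\kappa=1+t$ and $r=x+t/x$, so that $R(x)=x^4(r^2-\kappa^2)(r^2-1)$. Then
\begin{align*}
J'(t)&=\int_1^\infty\frac{x^2-t}{\sqrt{R(x)}}\d x
=\int_\kappa^\infty\frac{\mathrm dr}{\sqrt{(r^2-\kappa^2)(r^2-1)}}\\
&=\int_0^{\pi/2}\frac{\mathrm d\theta}{\sqrt{\kappa^2-\sin^2\theta}}
=\frac\pi{2\kappa}\sum_{n=0}^\infty\binom{2n}n^2(4\kappa)^{-2n}.
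\end{align*}
By \eqref{series}, this is the derivative of $\frac\pi2m(4+4t)$.

To find the constant of integration, let $t\to0$. The first integral in \eqref{J} tends to $0$, because $0\leq\arcosh F_t(x)\leq\log(2t^2/x^3)$ on $(0,t)$. For $x\geq1$ we have $|F_t(x)|\leq1/x$ and $F_t(x)\to-1/x$. Dominated convergence gives
$$\lim_{t\to0}J(t)=\int_1^\infty\frac{\arcsin(1/x)}{\sqrt{x^2-1}}\d x=\int_0^{\pi/2}\frac{\theta\d\theta}{\sin\theta}=2D(i),$$
twice Catalan's constant. Letting $\lambda\to0$ in \eqref{GR} shows that this equals $\frac\pi2m(4)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th6}}]
Theorem \ref{thint} gives $J(\frac12)=\frac\pi2m(6)$, so Lemma \ref{L120} yields $L(E_6,2)=\pi^2m(6)/15$. The root number is $1$ because $L(E_6,1)\neq0$. Hence $L'(E_6,0)=30L(E_6,2)/\pi^2=2m(6)$.
\end{proof}

\end{document}
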